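\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Code}{Code}
\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Path}{Path}

\begin{document}

\title{Describing finite groups by first-order sentences of optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $d$-generated group of order $n$ has a first-order description of length $O(d\log^2 n/\log\log n)$ which is the conjunction of a $\Sigma_2$-sentence and a $\Pi_2$-sentence. In particular, length $O(\log^3 n/\log\log n)$ suffices for every group of order $n$. A simple group of order $n$, with any fixed number of distinguished elements, has a description of length $O(\log n/\log\log n)$. This improves both main theorems of Nies and Tent and answers two of their questions. The proofs use homomorphism testing, group cohomology, and consequences of the classification of finite simple groups. The length bounds are optimal up to constant factors (for $d\ge2$), and so is the quantifier complexity in the first result.
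\end{abstract}

\maketitle

\section{Introduction}

We work in the first-order language of groups, with symbols $\cdot$, ${}^{-1}$ and $1$. A sentence \emph{describes} a group $G$ if its models are exactly the copies of $G$. In the same way, a formula with $k$ free variables may describe a pair $(G,\ol p)$, where $\ol p\in G^k$. The length $|\phi|$ of a formula is its number of symbols, a variable counting as one symbol. Logarithms are to base $2$, and $\log\log n$ is read as $1$ for $n<4$.

\begin{definition}[\cite{NT}]
A class of finite groups is \emph{$r$-compressible} if each member $G$ has a description of length $O(r(|G|))$. It is \emph{strongly $r$-compressible} if, for each fixed $k$, the same holds for all pairs $(G,\ol p)$ with $\ol p\in G^k$.
\end{definition}

Nies and Tent \cite[Thm.\ 1.2]{NT} proved that the finite simple groups are $\log$-compressible, and asked whether they are strongly $\log$-compressible. Our first theorem gives a positive answer with a smaller bound.

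\begin{theorem}\label{t:simple}
The finite simple groups form a strongly $(\log/\log\log)$-compressible class.
\end{theorem}

The proof in \cite{NT} uses the short presentations of \cite{GKKL}, and a bi-interpretation with difference fields for the Ree groups $^2G_2(q)$. Much shorter descriptions are known for special families, such as the alternating groups \cite{KN}. Our approach is closer to \cite[Section 15]{Blog}, where the order $n$ of a group is expressed in length $O(\log n)$ and then used to recognise simple groups. We count the elements of a simple group more economically, and we define a canonical generating tuple over which all elements have short names.

A \emph{$\Sigma_r$-formula} is a prenex formula with $r$ alternating blocks of quantifiers, the first existential; \emph{$\Pi_r$-formulas} are defined dually. For arbitrary finite groups, Nies and Tent obtained descriptions of length $O(\log^3|G|)$ with unboundedly many alternations, and $\Sigma_m$-descriptions of length $O(\log^4|G|)$ for some constant $m$ \cite[Thms.\ 1.3 and 7.3]{NT}. They asked whether the exponent $4$ can be lowered to $3$. To our knowledge neither bound has been improved; the second is the one quoted in the recent paper \cite{GKL}. Our main theorem improves both at once.

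\begin{theorem}\label{t:main}
Let $G$ be a finite group generated by $d\ge1$ elements. Then $G$ is described by the conjunction of a $\Sigma_2$-sentence and a $\Pi_2$-sentence, of total length
\[O\!\left(\frac{d\log^2|G|}{\log\log|G|}\right).\]
For $\ol p\in G^k$, the pair $(G,\ol p)$ has a description of the same form with $O(k\log|G|/\log\log|G|)$ further symbols. The implied constants are absolute.
\end{theorem}

One can always take $d\le\log|G|$, which gives the following.

\begin{corollary}
The class of all finite groups is strongly $(\log^3/\log\log)$-compressible using $\Sigma_3$-formulas.
\end{corollary}

We obtain the same bound for transitive permutation groups (Corollary~\ref{c:sub}).

As in \cite{BGKLP,NT}, we build up $G$ along a series of subgroups. The use of a chief series to gain from a small number of generators comes from the enumeration results of Mann \cite{Mann} and Lubotzky \cite{Lub}. An obstacle to this approach is that short presentations of the Ree groups, although announced by Hulpke, Kassabov, Seress and Wilson, have not been published (see \cite{GKL}). We do not use presentations of simple groups at all. We count the ways in which a step of the construction could go wrong, and exclude all of them by a few equations drawn from the homomorphism test of \cite{BLR,BCLR}. That test was applied to black-box groups by Aaronson and Kuperberg \cite{AK}, and Le Gall, Nishimura and Thakkar \cite{LNT} used it to bypass presentations of the Ree groups. Grochow, Karde\c{s} and Levet \cite{GKL} bypass them in another way, to place group isomorphism in the second level of the polylogarithmic time hierarchy. In their setting the order of the group is given, and the exponent of the logarithm is not optimised.

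Proposition~\ref{p:lower} shows that the length bounds in both theorems are optimal, in the second case uniformly in $d\ge2$. Proposition~\ref{p:alt} shows that with a $\Sigma_2$-sentence alone, or a $\Pi_2$-sentence alone, length linear in $|G|$ may be needed.

A formula $\phi$ can be encoded by $O(|\phi|\log|\phi|)$ bits. Thus the sentences in Theorem~\ref{t:main} have binary length $O(d\log^2|G|)$, which is also optimal. The same encoding of the sentences in \cite[Thm.\ 1.3]{NT} gives $O(\log^3|G|\log\log|G|)$ bits.

The multiplication table yields a $\Sigma_2$-description of any finite group. So in the proofs of both theorems we may assume that the group is large.

\section{Short formulas related to products}

This section provides two devices for avoiding repetition in formulas. The first is a standard one from the study of decision procedures \cite[Ch.\ 7]{FR}. We regard $\leftrightarrow$ as an abbreviation, so that passing to prenex form changes the length by at most a constant factor.

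\begin{lemma}\label{l:abbr}
Let $\phi$ be a formula with an extra relation symbol $R$ of bounded arity. Let $\psi(\ol u)$ be a formula whose free variables other than $\ol u$ are not bound in $\phi$. The result of substituting $\psi$ for $R$ in $\phi$ is equivalent, in nontrivial groups, to a formula of length $O(|\phi|+|\psi|)$.
\end{lemma}

\begin{proof}
Put $\phi$ in prenex form, and let $R(\ol t_1),\dots,R(\ol t_m)$ be the occurrences of $R$ in its matrix $\chi$. Obtain $\chi'$ by replacing each $R(\ol t_i)$ by $e_i=1$, where $e_i$ is a new variable. Now replace $\chi$ by
\[\exists e_1\dots\exists e_m\Big[\chi'\wedge\forall\ol u\,\forall e\Big(\bigvee_i(\ol u=\ol t_i\wedge e=e_i)\to(e=1\leftrightarrow\psi(\ol u))\Big)\Big].\qedhere\]
\end{proof}

For $\ol x=(x_1,\dots,x_m)$ and $\alpha\in\{0,1\}^m$, we call
\[\ol x[\alpha]=x_1^{\alpha_1}\cdots x_m^{\alpha_m}\]
a \emph{subproduct} of $\ol x$. A word has \emph{weight at most $k$} if it is a product of at most $k$ subproducts and inverses of subproducts. We identify an equation $u=v$ with the word $uv^{-1}$. The second device is the table method familiar from circuit complexity and addition chains (see \cite{Pip}).

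\begin{lemma}\label{l:table}
A system of $R$ equations of weight at most $5$ in $m\ge2$ variables is equivalent in all groups to a universal formula of length $O(m^{3/2}+Rm/\log m)$.
\end{lemma}

\begin{proof}
Cut $\ol x$ into $\lceil m/b\rceil$ intervals of length at most $b=\lceil\frac12\log m\rceil$. Introduce a variable for each subproduct of each interval. The equations defining these variables have total length $O(2^bm)=O(m^{3/2})$. Each subproduct of $\ol x$ is a product of $\lceil m/b\rceil$ new variables, so each of the given equations can be rewritten in length $O(m/\log m)$. The formula says that, for all values of the new variables, the defining equations imply the rewritten ones.
\end{proof}

\section{Subproducts and generation}

We recall two constructions of tuples with many subproducts. The first is due to Babai and Szemer\'edi.

\begin{lemma}[\cite{BS}]\label{l:BS}
Let $K=\langle y_1,\dots,y_d\rangle$ be finite. There is a tuple $\ol z$ in $K$ whose subproducts are pairwise distinct, such that
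\begin{enumerate}
\item[(i)] each $z_i$ equals $\ol z[\alpha]^{-1}\ol z[\beta]\,y_j$ for some $j$ and some $\alpha,\beta$ supported below $i$;
\item[(ii)] each element of $K$ has the form $\ol z[\alpha]^{-1}\ol z[\beta]$.
\end{enumerate}
In particular, the length of $\ol z$ lies between $\frac12\log|K|$ and $\log|K|$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of subproducts of the entries chosen so far, initially $\{1\}$. If $Z^{-1}Z\ne K$, there are $j$ and $z\in Z^{-1}Zy_j\setminus Z^{-1}Z$. Then $Z\cap Zz=\emptyset$, and we append $z$.
\end{proof}

Suppose that $\ol y$ is among the entries of a tuple in $K$. Append $\ol z$ to this tuple. Write down the equations in (i), and express each of the original entries as in (ii). We call this \emph{anchoring the tuple at $\ol y$}. It produces one equation of weight at most $4$ per entry. In any solution of these equations, in any group, every entry is a fixed word in the entries at the positions of $\ol y$.

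A tuple in $K$ \emph{covers} $K$ if every element of $K$ is one of its subproducts. The second construction is due to Babai and Erd\H os.

\begin{lemma}[\cite{BE}]\label{l:cover}
A group $K$ of order $n\ge2$ is covered by a tuple of some length $q$ with $2^q\le2n\log n$.
\end{lemma}

\begin{proof}
If $Z\subseteq K$ misses a proportion $\varepsilon$ of $K$, then $Z\cup Zg$ misses a proportion $\varepsilon^2$ on average over $g\in K$. So we can choose $q$ elements whose subproducts miss a proportion of at most $(1-1/n)^{2^q}$. This is less than $1/n$ as soon as $2^q\ge n\log n$.
\end{proof}

\section{Describing numbers and cardinalities}\label{s:count}

Fix a constant $C_1\ge1$. For large $\ell$, let $B=16^b$ be the largest power of $16$ not exceeding $\ell^{1/4}$, and put $t=\lceil C_1\ell/b\rceil$. Then
\[t=\Theta(\ell/\log\ell),\qquad B^3=O(t),\qquad B^t>2^\ell.\]
We show how to count up to $B^t$ with a formula of length $O(t)$.

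We use parameters $\delta_0,\dots,\delta_{B-1}$, called \emph{digits} and ordered by their indices, and parameters $z_1,\dots,z_{20bB}$. Cut $\ol z$ into $5B$ intervals of length $4b$, and let $z_{i,0},\dots,z_{i,B-1}$ be the subproducts of the $i$-th interval. Let $\Code(f,e_1,\dots,e_{5B})$ be the formula
\[\exists y_1\dots\exists y_{5B}\Big[f=y_1\cdots y_{5B}\wedge\bigwedge_i\bigvee_j(e_i=\delta_j\wedge y_i=z_{i,j})\Big],\]
which has length $O(bB^2)$. Every sequence of $5B$ digits has a code $f$. We call $(\ol\delta,\ol z)$ a \emph{frame} if the digits are distinct and no element codes two different sequences. This condition has length $O(bB^2)$. By Lemma~\ref{l:BS}, a group of order $2^\ell$ has a frame, because $20bB\le\ell/2$ for large $\ell$.

Given a frame, we represent each \emph{number} below $B^5$ by five digits. A single element $f$ then codes a function from digits to numbers. Comparison and addition of numbers are definable in length $O(B^2)$ by listing the tables for single digits. Hence so is addition modulo a number $p\le B^5/2$. It follows that these two relations are definable in length $O(B^3)$:
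\begin{itemize}
\item $\App(f,u,v)$: the element $f$ codes a function whose value at the digit $u$ is the number $v$;
\item $\Sum(f,p,v)$: the element $f$ codes a function with values below $p$, and the sum of these values has remainder $v$ modulo $p$.
\end{itemize}
For the second relation one quantifies over the $B$ partial sums.

\begin{lemma}\label{l:count}
Let $\chi(u_1,\dots,u_t)$ be a formula, possibly with parameters, and let $0\le n\le B^t$. There is a formula of length $O(|\chi|+t)$ which, in any group with a frame, expresses that exactly $n$ tuples of digits satisfy $\chi$.
\end{lemma}

\begin{proof}
We add along a tree of depth $t$ with branching $B$. For $2\le p\le B^5/2$, the formula $\gamma_i(u_1,\dots,u_i,p,v)$ will say that the number of ways to extend $u_1,\dots,u_i$ to a tuple of digits satisfying $\chi$ has remainder $v$ modulo $p$. Let $\gamma_t$ say that $v$ is the number one if $\chi$ holds, and zero otherwise. Let $\gamma_{i-1}$ be
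\[\exists f\big[\Sum(f,p,v)\wedge\forall u_i\forall v'\big(\App(f,u_i,v')\to\gamma_i(u_1,\dots,u_i,p,v')\big)\big].\]
With $\App$ and $\Sum$ as relation symbols, each step adds $O(1)$ symbols. By Lemma~\ref{l:abbr} we can write $\gamma_0$ in length $O(|\chi|+t)$.

Since $B^5\ge\ell^{5/4}/16^5$, Chebyshev's estimate provides distinct primes $p_1,\dots,p_t$ with $B<p_j\le B^5/2$. Their product exceeds $B^t$. Let $n_j$ be the remainder of $n$ modulo $p_j$. By the Chinese remainder theorem, the formula
\[\forall p\,\forall v\Big[\bigvee_{j\le t}(p=p_j\wedge v=n_j)\to\gamma_0(p,v)\Big]\]
has the required meaning. Each disjunct has bounded length.
\end{proof}

\section{Descriptions of simple groups}

We collect the consequences of the classification that are used in this paper.

\begin{theorem}\label{t:facts}
There are constants $C_1,C_2,C_3\ge1$ such that the following hold for every finite simple group $S$.
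\begin{enumerate}
\item[(a)] Up to isomorphism, there are at most two simple groups of order $|S|$ \cite{KLST}.
\item[(b)] If $S$ is nonabelian, there are seven elements of $S$ such that each element of $S$ is a word of length at most $C_1\log|S|$ in them and their inverses \cite{BKL}.
\item[(c)] If $S$ is nonabelian and $K\ne\{1\}$ is a conjugacy class, then $K^j=S$ for all $j\ge C_2\log|S|$ \cite{LS}.
\item[(d)] $S$ is generated by two elements \cite{AG}.
\item[(e)] $|H^2(S,M)|\le|M|^{C_3}$ for every prime $p$ and every irreducible $\mathbb F_pS$-module $M$ \cite{GKKL}.
\end{enumerate}
\end{theorem}

Statement (e) includes the Ree groups. For cyclic $S$ it holds because $H^2(S,M)$ is a subquotient of $M$.

\medskip
\noindent\textbf{Theorem~\ref{t:simple}.} \emph{The finite simple groups form a strongly $(\log/\log\log)$-compressible class.}

\begin{proof}
Let $S$ be simple, let $\ell=\log|S|$, and take $b,B,t$ as in Section~\ref{s:count}. Our formulas include the axioms for nontrivial groups. We will apply Lemma~\ref{l:abbr} a bounded number of times.

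First suppose that $S$ has prime order $p$. We quantify existentially over $x\ne1$ and the elements $\delta_j=x^j$ for $j<B$. The \emph{value} of a sequence $u_1,\dots,u_t$ from $\{\delta_0,\dots,\delta_{B-1}\}$ is $y_t$, where $y_0=1$ and $y_i=y_{i-1}^Bu_i$. By Lemma~\ref{l:abbr} it is definable in length $O(t)$. We say that every element is such a value, and that the base $B$ expansion of $p$ has value $1$. This describes $S$ with a generator $x$. Any further element is specified in length $O(t)$ by the expansion of its exponent.

Now suppose that $S$ is nonabelian. We quantify existentially over a frame and a tuple $\ol x=(x_1,\dots,x_7)$, and impose four conditions.

\medskip\noindent
1. \emph{A canonical generating tuple.} Take an alphabet of $16$ letters: the $x_i^{\pm1}$ and two copies of $1$. Identify the digits with the strings of $b$ letters. A string $\sigma$ of digits then represents a word $w_\sigma$. For a single digit $u$, the relation $y=w_u(\ol x)$ in the variables $y,u,\ol x$ is definable in length $O(bB)$. So by Lemma~\ref{l:abbr} we can express $y=w_\sigma(\ol x)$ in length $O(t)$, where $\sigma$ is a tuple of $O(t)$ variables ranging over digits. The lexicographic order on such tuples also takes length $O(t)$, in the nested form $u_1<u_1'\vee(u_1=u_1'\wedge(\cdots))$.

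Call $\ol x$ \emph{good} if every element is $w_\sigma(\ol x)$ for a string $\sigma$ of $t$ digits. By Theorem~\ref{t:facts}(b), $S$ has a good tuple. The \emph{profile} of $\ol x$ is the set of strings $\sigma$ of $3t$ digits with $w_\sigma(\ol x)=1$. If good tuples $\ol x,\ol x'$ in two groups have the same profile, then $w_\sigma(\ol x)\mapsto w_\sigma(\ol x')$, for $\sigma$ of length $t$, is well defined, bijective and multiplicative. It is therefore an isomorphism taking $\ol x$ to $\ol x'$.

Order the profiles linearly: $P$ precedes $Q$ if the lexicographically first string in their symmetric difference lies in $P$. We require that $\ol x$ is good and that no good tuple has an earlier profile. This takes length $O(t)$. In a given group it determines $\ol x$ up to automorphism, independently of the frame.

\medskip\noindent
2. \emph{The order.} Let $\chi(\sigma)$ say that $\sigma$ is the first string of $t$ digits with the value $w_\sigma(\ol x)$. Since $\ol x$ is good, the number of such strings is the order of the group. By Lemma~\ref{l:count} we can require in length $O(t)$ that it equals $|S|$.

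\medskip\noindent
3. \emph{Simplicity.} Let $h=\lceil\sqrt{C_2\ell}\,\rceil$. We require, for each $y\ne1$, that every element is a product of $h$ elements, each of which is a product of $h$ conjugates of $y$. By Lemma~\ref{l:abbr} this takes length $O(h)$. It implies simplicity, and it holds in $S$ by Theorem~\ref{t:facts}(c).

\medskip\noindent
4. \emph{The other group of the same order.} By Theorem~\ref{t:facts}(a), at most one group $S_1\not\cong S$ meets the conditions so far. If there is one, the least profiles of good tuples in $S$ and $S_1$ differ at some string $\sigma$. We add whichever of $w_\sigma(\ol x)=1$ and $w_\sigma(\ol x)\ne1$ holds in $S$.

\medskip
These conditions have total length $O(t)$ and describe $S$ with a good tuple $\ol x$. Any further element $v$ is specified by an equation $v=w_\sigma(\ol x)$, again in length $O(t)$.
\end{proof}

\section{Homomorphism tests and group extensions}

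This section provides the equations that take the place of presentations. Let $\ol c$ generate a group $K$. A tuple $\ol c'$ in a group $H$ is an \emph{image} of $\ol c$ if some homomorphism $K\to H$ takes $\ol c$ to $\ol c'$. The proof of the next lemma combines the analysis of the homomorphism test in \cite{BLR,BCLR} with the usual random subproduct argument.

\begin{lemma}\label{l:test}
Let $\ol c$ cover the finite group $K$. Let $\mathcal F$ be a finite family of tuples of the same length, in arbitrary groups, none of which is an image of $\ol c$. There is a system of $O(\log(|\mathcal F|+1))$ equations of weight at most $3$ which is satisfied by $\ol c$ and by no member of $\mathcal F$.
\end{lemma}

\begin{proof}
For $g\in K$ fix $\sigma(g)$ with $\ol c[\sigma(g)]=g$. Choose $g,h\in K$ and a binary vector $\alpha$ uniformly and independently, and consider the equations
\begin{align}
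\ol x[\sigma(g)]\;\ol x[\sigma(h)]&=\ol x[\sigma(gh)],\label{e:one}\\
\ol x[\alpha]\;\ol x[\sigma(h)]&=\ol x[\sigma(\ol c[\alpha]h)].\label{e:two}
\end{align}
Both hold for $\ol c$. We claim that each $\ol c'\in\mathcal F$ violates one of them with probability at least $1/6$. The lemma then follows by taking $N$ independent pairs of equations, where $(5/6)^N|\mathcal F|<1$.

Put $f(g)=\ol c'[\sigma(g)]$. Let $\eta$ be the probability that $\ol c'$ violates \eqref{e:one}; we may assume $\eta<1/6$. Fix $g$. For independent uniform $h,k\in K$, with probability at least $1-2\eta$ we have both
\[f(gk)f(k^{-1}h)=f(gh)\quad\text{and}\quad f(k)f(k^{-1}h)=f(h).\]
In that case $f(gh)f(h)^{-1}=f(gk)f(k)^{-1}$. Fixing a suitable $k$, we find an element $\varphi(g)$ such that
\begin{equation}\label{e:major}
\Pr\nolimits_h\,[f(gh)=\varphi(g)f(h)]\ge1-2\eta.
\end{equation}
Since $6\eta<1$, for any $g,g'$ there is an $h$ with
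\[\varphi(gg')f(h)=f(gg'h)=\varphi(g)f(g'h)=\varphi(g)\varphi(g')f(h).\]
So $\varphi$ is a homomorphism.

As $\ol c'$ is not an image of $\ol c$, there is a largest $i$ with $\varphi(c_i)\ne c_i'$. When the other coordinates of $\alpha$ are fixed, $\varphi(\ol c[\alpha])=\ol c'[\alpha]$ holds for at most one value of $\alpha_i$. Hence it fails with probability at least $1/2$. By \eqref{e:major}, $\ol c'$ violates \eqref{e:two} with probability at least $1/2-2\eta>1/6$.
\end{proof}

We apply this to a simple group. The resulting equations need not present the group. They only have to exclude the groups that can arise in Section~\ref{s:general}.

\begin{proposition}\label{p:local}
Let $S$ be a finite simple group and $s=\log|S|$. Let $\ol u$ be a tuple of length $q$ covering $S$, with $2^q\le2s|S|$. Let $\mathcal M$ be a finite list of finite irreducible $S$-modules, and put $\mu=\sum_{M\in\mathcal M}\log|M|$.

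There are a tuple $\ol e$ in $S$ of length $O(s)$, beginning with $\ol u$ and having two distinguished entries $a,b$, and a system $\mathcal R$ of $O(s+\mu)$ equations of weight at most $4$ satisfied by $\ol e$, with the following properties. If a finite group $X$ is generated by a solution $\ol e'$ of $\mathcal R$, then
\begin{enumerate}
\item[(i)] $X$ is generated by the distinguished entries $a',b'$;
\item[(ii)] if $|X|\le2^q$, then $\ol e'$ is an image of $\ol e$;
\item[(iii)] the kernel of a homomorphism $X\to S$ taking $\ol e'$ to $\ol e$ cannot be central of prime order, nor can it be abelian and isomorphic as an $S$-module to a member of $\mathcal M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose generators $a,b$ of $S$. Append to $\ol u$ the elements $a^{2^i}$ and $b^{2^i}$ for $0\le i\le s$, and anchor the tuple at $a,b$. This gives $\ol e$. We put into $\mathcal R$ the anchoring equations, the equations saying that each of these powers is the square of the preceding one, and the equations $a^{|S|}=1$ and $b^{|S|}=1$, written as subproducts. These $O(s)$ equations ensure (i).

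A \emph{marked group} is a group with a generating pair, up to isomorphisms preserving the pair. Consider the marked groups $(X,a',b')$ of the following two kinds.
\begin{enumerate}
\item[(A)] $X$ is simple, $|X|\le2^q$, and $(X,a',b')\not\cong(S,a,b)$.
\item[(B)] There is a homomorphism $X\to S$ with $a'\mapsto a$ and $b'\mapsto b$ whose kernel $M$ is a minimal normal subgroup. Moreover, $|M|\le2s$, or $M$ is central of prime order at most $|S|$, or $M$ is abelian and isomorphic as an $S$-module to a member of $\mathcal M$.
\end{enumerate}
We claim that there are $2^{O(s+\mu)}$ of them. By Theorem~\ref{t:facts}(a), at most $2\cdot2^{3q}=2^{O(s)}$ are of kind (A).

In (B), the group $M$ is a direct power of a simple group. If $|M|\le2s$, there are $2^{O(s)}$ choices for this group, and $|\Aut M|\le(2s)^{\log(2s)}=2^{O(s)}$. If $M$ is nonabelian, then $X$ embeds in $S\times\Aut M$, so the marked group is determined by $M$ and two automorphisms of $M$. This leaves $2^{O(s)}$ possibilities. If $M$ is abelian, its module structure is determined by two automorphisms. So the three cases of (B) allow at most $2^{O(s)}+\mu$ irreducible modules, each of order $2^{O(s+\mu)}$. For each of them, the marked group is determined by an extension class and lifts of $a$ and $b$. By Theorem~\ref{t:facts}(e) there are at most $|M|^{C_3+2}$ such choices. This proves the claim.

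In each of these marked groups, the pair $a',b'$ extends to at most one solution of the anchoring equations. Such a solution is not an image of $\ol e$: in (A) the homomorphism would be an isomorphism of marked groups, and in (B) we have $|X|>|S|$. By Lemma~\ref{l:test} we can exclude all these solutions with $O(s+\mu)$ further equations. This completes $\mathcal R$.

Now let $X$ be generated by a solution. Solutions pass to quotients, so no marked quotient of $X$ is of kind (A) or (B).

For (ii) we may assume $X\ne1$. A simple quotient of $X$ must then be $(S,a,b)$, and the kernel $K$ has order at most $2s$. If $K\ne1$, choose a chief factor $K/K_1$ of $X$; then $X/K_1$ is of kind (B), a contradiction. So $(X,a',b')\cong(S,a,b)$, and by anchoring this isomorphism takes $\ol e'$ to $\ol e$.

For (iii), only a central kernel $M$ of prime order greater than $|S|$ remains to be excluded. In that case $X=M\times S_1$ with $S_1\cong S$, by the Schur--Zassenhaus theorem. The orders of $a'$ and $b'$ divide $|S|$, so both lie in $S_1$. This contradicts (i).
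\end{proof}

\section{Descriptions of arbitrary finite groups}\label{s:general}

We first find a system of equations for $G$, and then turn it into a sentence.

\begin{proposition}\label{p:global}
Let $G=\langle g_1,\dots,g_d\rangle$ be finite, where $1\le d\le\ell=\log|G|$. There are
\begin{itemize}
\item a composition series $1=G_0\lhd\dots\lhd G_r=G$,
\item a tuple $\ol c$ in $G$ of length $O(\ell)$ and numbers $0=m_0<\dots<m_r$, such that the first $m_i$ entries of $\ol c$ lie in $G_i$ and cover it,
\item a system $\mathcal E$ of $O(d\ell)$ equations of weight at most $5$, satisfied by $\ol c$,
\end{itemize}
such that a solution $\ol c^*$ of $\mathcal E$ in a group $H$ is an image of $\ol c$ in each of the following cases:
\begin{enumerate}
\item[(a)] $H=G$;
\item[(b)] for every $i$, the set $P_i$ of subproducts of the first $m_i$ entries of $\ol c^*$ is a subgroup, and $P_r=H$.
\end{enumerate}
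\end{proposition}

\begin{proof}
Fix a chief series $1=N_0<N_1<\dots<N_t=G$. For each $j\ge1$ let $S_j=L_j/N_{j-1}$ be a minimal normal subgroup of $N_j/N_{j-1}$. Then $S_j$ is simple, and $N_j/N_{j-1}$ is the direct product of the conjugates of $S_j$ by suitable elements $h_{j,1}=1,h_{j,2},\dots,h_{j,k_j}$ of $G$. The partial products refine the chief series to a composition series $(G_i)$, which includes the groups $L_j$. Note that $\sum_jk_j\log|S_j|=\ell$.

\medskip\noindent
1. \emph{The modules.} Refine $N_0<\dots<N_{j-1}<L_j$ to a chief series of $L_j$. Let $\mathcal M_j$ list those factors below $N_{j-1}$ which are centralised by $N_{j-1}$ but not by $L_j$. They are abelian, and hence irreducible $S_j$-modules. We claim that
\begin{equation}\label{e:mu}
\sum_j\sum_{M\in\mathcal M_j}\log|M|\le\ell.
\end{equation}
Suppose that a member of $\mathcal M_j$ lies within the chief factor $V$ of $G$. Then $V$ is abelian. By Clifford's theorem $V$ is completely reducible as an $N_{j-1}$-module, so $C_V(N_{j-1})$ is nontrivial. Being $G$-invariant, it equals $V$. Thus $j$ is the least index such that $N_j$ does not centralise $V$. So each $V$ contributes to at most one list $\mathcal M_j$, and it contributes at most $\log|V|$ to the sum. This proves \eqref{e:mu}.

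\medskip\noindent
2. \emph{The tuple.} Apply Lemma~\ref{l:cover} and Proposition~\ref{p:local} to $S_j$ and $\mathcal M_j$. Let $\mathcal R_j$ be the resulting system. Lift the resulting tuple to a tuple $\ol e_j$ in $L_j$, with initial segment $\ol u_j$ of length $q_j$ and distinguished entries $a_j,b_j$.

Call the conjugate of $\ol u_j$ by $h_{j,i}$ the \emph{block} $(j,i)$. The tuple $\ol c$ begins with the blocks in lexicographic order, and the numbers $m_1,\dots,m_r$ mark their ends. This gives the covering property. Next come the remaining entries of the $\ol e_j$ in their original order, then the $h_{j,i}$, and then $g_1,\dots,g_d$. Finally we anchor the tuple at $g_1,\dots,g_d$. Its length is $O(\ell)$. Every subproduct of $\ol e_j$ is a subproduct of $\ol c$.

\medskip\noindent
3. \emph{The equations.} We refer to variables by the corresponding entries of $\ol c$. If $w$ is a word with $w(\ol c)\in G_i$, then to \emph{locate $w$ in $G_i$} is to impose an equation $w=\ol x[\alpha]$, true of $\ol c$, with $\alpha$ supported in the first $m_i$ positions. The system $\mathcal E$ is formed as follows.
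\begin{enumerate}
\item[(E1)] Take the equations anchoring $\ol c$ at $g_1,\dots,g_d$.
\item[(E2)] For $i>1$, say that the block $(j,i)$ is the conjugate of the block $(j,1)$ by $h_{j,i}$.
\item[(E3)] For each $g$ among $g_1,\dots,g_d$, locate $g$ in $G$, and locate $g^{-1}cg$ in $N_j$ for every entry $c$ of every block $(j,i)$.
\item[(E4)] Locate each entry of $\ol e_j$ in $L_j$. For each equation $w=1$ of $\mathcal R_j$, locate $w(\ol e_j)$ in $N_{j-1}$.
\item[(E5)] For each entry $c$ of a block $(j,i)$ with $i>1$, locate $[a_j,c]$ and $[b_j,c]$ in $N_{j-1}$.
\item[(E6)] Use Lemma~\ref{l:test} to exclude all solutions of (E1) in $G$ which are not images of $\ol c$.
\end{enumerate}
All weights are at most $5$. There are $O(\ell)$ equations in (E1), (E2) and (E5), and by \eqref{e:mu} also in (E4). There are $O(d\ell)$ in (E3). Since (E1) has at most $|G|^d$ solutions in $G$, there are $O(d\ell)$ in (E6). Case (a) holds by (E1) and (E6).

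\medskip\noindent
4. \emph{Setting up case} (b). Here $H$ is finite. The pairs $(c_k,c_k^*)$ form a solution of $\mathcal E$ in $G\times H$. For $K=G_i$, let $\wh K$ be the subgroup generated by the first $m_i$ pairs, and put $K^*=P_i$. The two projections map $\wh K$ onto $K$ and onto $K^*$. By (E1) and (E3), the group $\wh G$ contains all the pairs and is generated by those at the positions of $g_1,\dots,g_d$. By (E3) and finiteness, each $\wh N_j$ is normal in $\wh G$.

We show by induction on $j$ that $|\wh N_j|=|N_j|$. For $j=t$ this says that $\wh G$ is the graph of a homomorphism $G\to H$, as required. The case $j=0$ is trivial. For the inductive step write $N=N_{j-1}$, $L=L_j$ and $S=L/N$, and assume that $\wh N\to N$ is an isomorphism.

\medskip\noindent
5. \emph{The extension of $N$ by $S$.} Let $W$ be the kernel of $\wh L\to L$. We show that $W=1$.

By (E4), the pairs at the positions of $\ol e_j$ lie in $\wh L$ and give a solution of $\mathcal R_j$ in $\wh L/\wh N$. This solution generates $\wh L/\wh N$, because it contains the block $(j,1)$. The quotient $L^*/N^*$ is therefore also generated by a solution. Its order is at most $2^{q_j}$, since $L^*$ consists of the products of an element of $N^*$ with a subproduct of one block. By Proposition~\ref{p:local}(ii), there is a homomorphism $\varphi\colon S\to L^*/N^*$ with $\varphi(xN)=yN^*$ for the generators $(x,y)$ of $\wh L$, and hence for all $(x,y)\in\wh L$. It follows that $W\le1\times N^*$.

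Suppose that $W\ne1$, and choose a chief factor $M=W/W_1$ of $\wh L$. The projections give maps
\[W\hookrightarrow N^*\twoheadleftarrow\wh N\cong N,\]
all of which respect the conjugation action of $\wh L$. By the Jordan--H\"older theorem for groups with operators, $M$ is $\wh L$-isomorphic to one of the factors below $N$ in the chief series of $L$ chosen in Step 1. The normal subgroups $W$ and $\wh N$ intersect trivially, so they commute. Thus $N$ centralises that factor. Consequently the factor either belongs to $\mathcal M_j$, or is central in $L$ and so has prime order.

The group $X=\wh L/W_1\wh N$ is generated by a solution of $\mathcal R_j$. The first projection induces a homomorphism $X\to S$ which takes this solution to the original one, and whose kernel is $W\wh N/W_1\wh N\cong M$. This contradicts Proposition~\ref{p:local}(iii). Hence $W=1$ and $|\wh L/\wh N|=|S|$.

\medskip\noindent
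6. \emph{The rest of the chief factor.} By Proposition~\ref{p:local}(i), $\wh L/\wh N$ is generated by the pairs at the positions of $a_j$ and $b_j$. By (E5) it is centralised by the blocks $(j,i)$ with $i>1$, so it is normal in $\wh N_j/\wh N$. Its conjugates under $\wh G$ are then normal in $\wh N_j/\wh N$ as well. By (E2), $k_j$ of these conjugates generate $\wh N_j/\wh N$. Therefore $|\wh N_j/\wh N|\le|S|^{k_j}=|N_j/N|$. Since $\wh N_j$ maps onto $N_j$, the induction is complete.
\end{proof}

The sentence below has the shape used for infinitary Scott sentences of finitely generated groups in which the orbit of a generating tuple is $\Pi_1$-definable; see \cite{AKM}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $d\le\ell=\log|G|$. Take the data from Proposition~\ref{p:global}, with variables $\ol x$ for $\ol c$. Let
\[\Path(\ol y)\equiv y_0=1\wedge\bigwedge_{1\le k\le m_r}(y_k=y_{k-1}\vee y_k=y_{k-1}x_k).\]
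As $\ol y$ ranges over the solutions, $y_{m_i}$ ranges over the set $P_i$ of subproducts of $x_1,\dots,x_{m_i}$.

For $1\le i\le r$ choose a position $\nu(i)$ with $c_{\nu(i)}\in G_i\setminus G_{i-1}$. Let $\theta(\ol x)$ be the conjunction of the universal formula for $\mathcal E$ from Lemma~\ref{l:table} with
\[\forall\ol y\Big[\Path(\ol y)\to\bigwedge_{1\le i\le r}y_{m_{i-1}}\ne x_{\nu(i)}\Big].\]
Then $\theta$ is universal, has length $O(d\ell^2/\log\ell)$, and holds for $\ol c$. If a homomorphism $\varphi\colon G\to H$ takes $\ol c$ to a tuple satisfying $\theta$, then $\varphi(G_i)\ne\varphi(G_{i-1})$ for all $i$. Since the factors $G_i/G_{i-1}$ are simple, $|\varphi(G)|=|G|$, so $\varphi$ is injective.

Let $\pi(\ol x)$ be the following $\Pi_2$-formula, of length $O(\ell)$:
\begin{multline*}
\forall w\,\forall\ol y\,\forall\ol y'\,\exists\ol z\,\Big[\Path(\ol y)\wedge\Path(\ol y')\to\\
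\Big(\Path(\ol z)\wedge z_{m_r}=w\wedge\bigwedge_{i\le r}\big(w=y_{m_i}y'_{m_i}\to z_{m_i}=w\big)\Big)\Big].
\end{multline*}
It implies that $P_r$ is the whole group, and that each of the finite sets $P_i$ is closed under multiplication and hence is a subgroup. It holds for $\ol c$: given $w$, take the least $i$ with $w\in G_i$, and let $\ol z$ reach $w$ at position $m_i$ and stay constant afterwards.

Let $\phi$ be the conjunction of the group axioms with
\[\exists\ol x\,\theta(\ol x)\ \wedge\ \forall\ol x\,(\theta(\ol x)\to\pi(\ol x)).\]
In prenex form the first conjunct is $\Sigma_2$, and the second, together with the group axioms, is $\Pi_2$.

By Proposition~\ref{p:global}(a), any tuple in $G$ satisfying $\theta$ is the image of $\ol c$ under an endomorphism. This endomorphism is injective, hence an automorphism, so the tuple satisfies $\pi$. Thus $G\models\phi$.

Conversely, let $H\models\phi$. Some tuple $\ol c^*$ in $H$ satisfies $\theta$ and $\pi$. By Proposition~\ref{p:global}(b), there is a homomorphism $G\to H$ taking $\ol c$ to $\ol c^*$. It is injective by $\theta$ and surjective by $\pi$. So $\phi$ describes $G$.

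To describe $(G,\ol p)$, write $p_i=\ol c[\alpha_i]$. Add the equations $v_i=\ol x[\alpha_i]$, with free variables $v_i$, inside the first conjunct. With the table from Lemma~\ref{l:table}, each takes $O(\ell/\log\ell)$ symbols.
\end{proof}

As in \cite{NT}, we regard a transitive permutation group as a group with a predicate for a point stabiliser.

\begin{corollary}\label{c:sub}
A $d$-generated finite group $G$ with a distinguished subgroup, or a distinguished automorphism, has a $\Sigma_3$-description of length $O(d\log^2|G|/\log\log|G|)$.
\end{corollary}

\begin{proof}
For a subgroup, apply Theorem~\ref{t:main} with a tuple $\ol p$ of length $O(\log|G|)$ covering it. Use a formula like $\Path$ to say that the predicate holds exactly for the subproducts of $\ol p$. For an automorphism, let $\ol p$ consist of generators and their images, and say that the function is a homomorphism with these values.
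\end{proof}

We turn to the lower bounds. The first is a counting argument, as in \cite{NT}. It uses an equivariant form of Higman's construction of groups of class $2$ \cite{Hig}; compare \cite{Mann} for fixed $d$.

\begin{proposition}\label{p:lower}
There is $\varepsilon>0$ such that the following hold for all large $\ell$.
\begin{enumerate}
\item[(i)] Some simple group of order at most $2^\ell$ has no description shorter than $\varepsilon\ell/\log\ell$.
\item[(ii)] If $2\le d\le\ell$, some $d$-generated group of order at most $2^\ell$ has no description shorter than $\varepsilon d\ell^2/\log\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to renaming variables, there are $2^{O(L\log L)}$ sentences of length at most $L$. Since there are $2^{\Omega(\ell)}$ primes below $2^\ell$, this gives (i). For (ii) it suffices to find $2^{\Omega(d\ell^2)}$ non-isomorphic groups as in the statement.

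Let $e=\min(d-1,\lfloor\ell/3\rfloor)$, and let $m$ be the largest odd number with $k:=em\le\ell/3$. Then $e\ge d/4$ and $k\ge\ell/9$. Let the cyclic group $C_m$ act freely on a set $I$ of size $k$. As $m$ is odd, it also acts freely on the $2$-element subsets of $I$, with $h=e(k-1)/2$ orbits. Put $s=\lfloor(k-1)/4\rfloor\le h/2$ and $Z=\mathbb F_2^s$. Consider the $C_m$-invariant functions $f$ from the $2$-element subsets to $Z$ which map the first $s$ orbits to the standard basis. There are $2^{s(h-s)}=2^{\Omega(d\ell^2)}$ of them.

Let $Q_f$ be generated by a central copy of $Z$ and elements $x_i$ for $i\in I$, subject to $x_i^2=1$ and $[x_i,x_j]=f(\{i,j\})$. This group has order $2^{k+s}$: it is the central extension of $\mathbb F_2^I$ given by the cocycle $(u,v)\mapsto\sum_{i>j}u_iv_jf(\{i,j\})$, for any ordering of $I$. The group $C_m$ acts on $Q_f$ by permuting the $x_i$ and fixing $Z$. The semidirect product has order $m2^{k+s}\le2^\ell$. It is generated by $e+1\le d$ elements, namely a generator of $C_m$ and one $x_i$ from each orbit. The group together with this tuple determines $f$. So each isomorphism type occurs for at most $2^{d\ell}$ functions $f$, which leaves $2^{\Omega(d\ell^2)}$ types.
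\end{proof}

The same count shows that the binary length $O(d\log^2|G|)$ cannot be improved in any formal language.

\begin{proposition}\label{p:alt}
A $\Sigma_2$-sentence or $\Pi_2$-sentence describing an elementary abelian $2$-group $G\ne1$ has length at least $|G|/2$.
\end{proposition}

\begin{proof}
Let $A$ be a finite elementary abelian $2$-group and $A^+=A\times C_2$. There are $|A|$ retractions $A^+\to A$, and each nontrivial element of $A^+$ lies in the kernel of at most one of them. Let $\chi$ be quantifier-free with fewer than $|A|$ atomic subformulas. For $\ol a$ in $A$ and $\ol b$ in $A^+$, some retraction then preserves the truth values of all atomic subformulas of $\chi(\ol a,\ol b)$. Hence a $\Sigma_2$-sentence with matrix $\chi$ that holds in $A$ also holds in $A^+$, and a $\Pi_2$-sentence with matrix $\chi$ that holds in $A^+$ also holds in $A$. Take $A=G$ in the first case and $A^+=G$ in the second.
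\end{proof}

\begin{remark}
The formulas in Theorem~\ref{t:simple} have unboundedly many quantifier alternations, because of Lemma~\ref{l:count}. We do not know whether the same length can be reached with a bounded number. Also, the system $\mathcal E$ is only shown to determine $G$ under the hypotheses of Proposition~\ref{p:global}. We do not claim that it is a presentation of $G$.
\end{remark}

\end{document}
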